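\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The regional fractional Laplacian]{Sharp eigenfunction estimates up to the boundary and the Weyl law for the regional fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the regional fractional Laplacian on a bounded $C^{1,1}$ domain, we prove the sharp sup-norm bound for spectral clusters, the sharp $L^p$ bounds in the plane, and the Weyl law with a remainder of H\"ormander's size. Surface waves make the $L^p$ norms larger than for the Laplacian. For orders below one, the second Weyl term is given by the fractional perimeter.
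\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the high energy solutions of
\begin{equation}\label{eigen}
Le_\lambda=\lambda e_\lambda\ \text{ in }\Omega,\qquad
Lu(x)=c_{d,\alpha}\ p.v.\int_\Omega\frac{u(x)-u(y)}{|x-y|^{d+\alpha}}\,dy .
\end{equation}
Throughout, $0<\alpha<2$ and $\Omega\subset\R^d$ is a bounded $C^{1,1}$ domain. The constant $c_{d,\alpha}$ is the one for which the same integral over $\R^d$ has symbol $|\xi|^\alpha$. Precisely, the {\sl regional fractional Laplacian} $L$ is the self-adjoint operator of the form
\[
\E(u,v)=\frac12\iint_{\Omega\times\Omega}(u(x)-u(y))(v(x)-v(y))J(x-y)\,dxdy,\qquad J(x)=c_{d,\alpha}|x|^{-d-\alpha}.
\]
The form domain $\F$ is either $H^{\alpha/2}(\Omega)$ or the closure of $C_c^\infty(\Omega)$ in that space. These choices give the reflected and the censored stable process \cite{BBC}, and they agree when $\alpha\le1$. All our results hold for both. The spectrum is discrete. With $\delta(x)=\operatorname{dist}(x,\Omega^c)$, we have for $u\in C_c^\infty(\Omega)$
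\begin{equation}\label{kappa}
Lu=(-\Delta)^{\alpha/2}u-\kappa u\ \text{ in }\Omega,\qquad \kappa(x)=\int_{\Omega^c}J(x-y)\,dy\approx\delta(x)^{-\alpha}.
\end{equation}

For the Laplacian on a closed manifold, the sharp sup-norm bound and Weyl remainder are found in H\"ormander \cite{Ho}, and the sharp $L^p$ bounds are due to Sogge \cite{So88}. When there is a boundary, the remainder estimate goes back to Seeley \cite{Se} and the sup-norm bound to Grieser \cite{Gr} and Sogge \cite{So02}. Smith and Sogge \cite{SS} found the sharp $L^p$ bounds in dimension two, where whispering gallery modes change the exponents.

For the {\sl restricted} fractional Laplacian, that is \eqref{kappa} without the term $\kappa u$, interior $L^p$ bounds were proved by Huang, Sire and Zhang \cite{HSZ}. See \cite{Kw,Zh} for the interval, \cite{FG,Iv} for spectral asymptotics, and \cite{Fr} for a survey. It is pointed out in \cite{HSZ} that the regional operator lies outside the scope of the method used there. The potential $\kappa$ is indeed not a small perturbation. It is as large as $\lambda$ within a wavelength of the boundary, and for $\alpha<1$ it exceeds the natural spectral window $\lambda^{1-1/\alpha}$ everywhere. To our knowledge, the best bound available for \eqref{eigen} has been $\|e_\lambda\|_\infty\ls\lambda^{d/(2\alpha)}\|e_\lambda\|_2$, which comes from the heat kernel \cite{CK,CKS}.

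The constants in $\ls$, $\approx$ and $O(\cdot)$ may depend on $\Omega,d,\alpha,p$, but never on $\lambda$. The letter $\gamma$ stands for a small positive exponent which may change from line to line. We write $\|\cdot\|$ for the $L^2$ norm, $D=-i\nabla$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $\E[u]=\E(u,\bar u)$ and $\|u\|_\F^2=\E[u]+\|u\|^2$. Functions on a domain are extended by zero.

\subsection*{Main results}

Let $\Pi_\lambda$ be the spectral projection of $L^{1/\alpha}$ for the interval $[\lambda^{1/\alpha},\lambda^{1/\alpha}+1]$.

\begin{theorem}\label{main}
Let $d\ge1$ and $0<\alpha<2$. Then for $\lambda>1$ and $2\le p\le\infty$
\[
\|\Pi_\lambda\|_{L^2(\Omega)\to L^p(\Omega)}\ls\lambda^{\frac{d-1}{\alpha}(\frac12-\frac1p)}.
\]
In particular $\|e_\lambda\|_{L^\infty(\Omega)}\ls\lambda^{\frac{d-1}{2\alpha}}\|e_\lambda\|$.
\end{theorem}

So the normalized eigenfunctions on an interval are uniformly bounded for every $\alpha$, which is the regional analogue of Kwa\'snicki's conjecture \cite{Kw}. For $p=\infty$ the exponent cannot be lowered in any dimension, since there are $\approx\lambda^{d/\alpha}$ eigenvalues below $\lambda$. The bound for finite $p$ comes from interpolation, and it is far from sharp for the Laplacian. Here it turns out to be sharp on every planar domain.

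\begin{theorem}\label{surface}
Let $d\ge2$ and $0<\alpha<2$.
\begin{enumerate}
\item There are $C,c>0$, a sequence $\lambda\to\infty$ and unit vectors $u=\Pi_\lambda u$ with
\[
\int_{\{\delta<C\lambda^{-1/\alpha}\}}|u|^2\ge c,\qquad\text{and hence}\qquad \|u\|_p\gs\lambda^{\frac1\alpha(\frac12-\frac1p)},\quad 2\le p\le\infty.
\]
\item If $\Omega$ is a ball, there is a sequence of eigenfunctions with $\lambda\to\infty$ and
\[
\|e_\lambda\|_p\gs\lambda^{\frac d{2\alpha}(\frac12-\frac1p)}\|e_\lambda\|,\quad 2\le p\le\infty.
\]
\end{enumerate}
\end{theorem}

In terms of the frequency $k=\lambda^{1/\alpha}$, the exact growth rate in the plane is therefore $k^{\frac12-\frac1p}$. For all $2<p<\infty$ it is larger than the rate in \cite{SS}. The cause is a family of surface waves, which live in a layer of width $k^{-1}$ whatever the curvature of $\partial\Omega$. Whispering gallery modes have width $k^{-2/3}$ and need convexity. It was suggested in \cite{HSZ}, for the restricted operator, that nonlocality should work against concentration at the boundary. For the regional operator it does the opposite.

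We do not determine the global exponent when $d\ge3$ and $2<p<\infty$. The examples suggest the following.

\begin{conjecture}
For $d\ge3$ one has $\|\Pi_\lambda\|_{2\to p}\ls\lambda^{\frac1{2\alpha}}$ at $p=\frac{2d}{d-2}$.
\end{conjecture}

Away from the boundary the exponents are those of Sogge. This is the estimate of \cite{HSZ} for the regional operator, in the whole range of $\alpha$.

\begin{theorem}\label{interior}
Let $d\ge2$, $0<\alpha<2$, and let $K\subset\Omega$ be compact. Then for $\lambda>1$ and $2\le p\le\infty$
\[
\|\Pi_\lambda\|_{L^2(\Omega)\to L^p(K)}\ls\lambda^{\max\{\frac{d-1}{2\alpha}(\frac12-\frac1p),\ \frac{d-1}{2\alpha}-\frac d{\alpha p}\}}.
\]
\end{theorem}

The method also gives the asymptotics of the number $N(\lambda)$ of eigenvalues in $[0,\lambda]$. Put $C_d=(2\pi)^{-d}|B(0,1)|$.

\begin{theorem}\label{weyl}
Let $d\ge2$ and $0<\alpha<2$. Then
\[
N(\lambda)=C_d\int_{\{\delta>\lambda^{-1/\alpha}\}}(\lambda+\kappa(x))^{d/\alpha}\,dx+O(\lambda^{\frac{d-1}\alpha}).
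\]
\end{theorem}

\begin{corollary}\label{cor}
Let $b_\alpha=\frac1\alpha\binom{d/\alpha}{1/\alpha}(c_{1,\alpha}/\alpha)^{1/\alpha}$ if $1/\alpha$ is an integer, and $b_\alpha=0$ otherwise. Then for $d\ge2$
\[
N(\lambda)=C_d\sum_{0\le j<1/\alpha}\binom{d/\alpha}{j}\lambda^{\frac d\alpha-j}\int_\Omega\kappa^j\,dx
+C_db_\alpha|\partial\Omega|\lambda^{\frac{d-1}\alpha}\log\lambda+O(\lambda^{\frac{d-1}\alpha}).
\]
\end{corollary}

Thus for $\alpha\le1$ the counting function has at least two terms, with no assumption on the billiard flow. For $\alpha<1$ the second coefficient is a multiple of the fractional perimeter $\int_\Omega\int_{\Omega^c}|x-y|^{-d-\alpha}$. For $\alpha=1$ the second term is $C_d\frac d\pi|\partial\Omega|\lambda^{d-1}\log\lambda$.

We use neither a boundary parametrix nor the boundary regularity of eigenfunctions. The form $\E$ is almost homogeneous under dilations about an interior point, up to the distance to the boundary. It is also almost homogeneous under dilations about a boundary point, up to the size of $\Omega$. Each of these gives a differential inequality for the resolvent, and we integrate one after the other. Obtaining resolvent bounds in this way is Mourre's idea \cite{Mo}. The variation of the form along a flow is familiar from nonlocal Pohozaev identities \cite{RS,DFW}, and the use of the heat kernel at time $1/\lambda$ follows \cite{HSZ}. For Theorem \ref{weyl} we let the spectral resolution depend on the distance to the boundary, in the spirit of \cite{Se,Iv}.

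Section 2 derives Theorem \ref{main} from a resolvent estimate, which is proved in Section 3. Section 4 constructs the surface waves. Section 5 treats the interior and proves Theorem \ref{interior}. Section 6 contains the Weyl law.

\section{Reduction to a resolvent estimate}

Put $k=\lambda^{1/\alpha}$ and $U=k\Omega$. The regional operator of $U$ is unitarily equivalent to $k^{-\alpha}$ times that of $\Omega$. From now on $L,\E,\F,\kappa,\delta$ refer to $U$, so that the energies of interest are near $1$.

The next bound is \cite[Theorem 1.1]{CK} for the reflected process on $\overline\Omega$, after scaling. The censored process is the reflected one killed at the boundary \cite{BBC}, so its kernel is smaller.

\begin{lemma}\label{heat}
The kernel of $e^{-tL}$ satisfies
\[
0\le p_t(x,y)\ls t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha},\qquad 0<t\le k^\alpha.
\]
\end{lemma}

By the semigroup property it follows that
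\begin{equation}\label{diag}
p_t(x,y)\ls t^{-d/\alpha}+k^{-d}\quad(t>0),\qquad (1+L)^{-M}(x,x)\ls1\quad(M>d/\alpha).
\end{equation}
This settles all our upper bounds for bounded $k$, so we take $k$ large.

Fix an even function $0\le\eta\in C_c^\infty(B(0,1))$ with integral one. For $0<\theta\le1$ let $\eta_\theta=\theta^{-d}\eta(\cdot/\theta)$ and $M_\theta u=(\eta_\theta*u)|_U$. Set
\[
q(x,\cdot)=p_1(x,\cdot)-M_\theta p_1(x,\cdot).
\]

\begin{lemma}\label{approx}
With $Q$ ranging over unit cubes,
\[
\sup_x\int_U|q(x,y)|\,dy+\sup_Q\int_U\int_{Q\cap U}|q(x,y)|\,dydx\ls\theta^\gamma .
\]
\end{lemma}

\begin{proof}
The function $f=p_1(x,\cdot)=e^{-L/2}p_{1/2}(x,\cdot)$ has $\E[f]\ls\|p_{1/2}(x,\cdot)\|^2\ls1$. By Jensen's inequality,
\[
\int_{\{\delta>\theta\}}|f-M_\theta f|^2\le\iint_{U\times U}\eta_\theta(y-y')|f(y)-f(y')|^2\ls\theta^\alpha .
\]
Also $|q(x,y)|\ls\langle x-y\rangle^{-d-\alpha}$ by Lemma \ref{heat}, and $|Q\cap\{0<\delta\le\theta\}|\ls\theta$. Hence
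\[
\int_{Q\cap U}|q(x,y)|\,dy\ls\theta^{\alpha/2}\wedge\langle\operatorname{dist}(x,Q)\rangle^{-d-\alpha}.
\]
Now sum over a grid of cubes, or integrate in $x$.
\end{proof}

For real functions $\phi,\psi$, which are always restricted to $U$, let
\[
G(z;\phi,\psi)=\int_U\psi\,(L-z)^{-1}\phi .
\]
This is symmetric in $\phi$ and $\psi$. For $z=E+i\eps$ we have
\begin{equation}\label{im}
\|(L-z)^{-1}\phi\|^2=\eps^{-1}\Im G(z;\phi,\phi).
\end{equation}

\begin{proposition}\label{res}
Let $x\in U$, and let $\phi\in C_c^2(B(x,1))$ be real. Then
\[
|G(E+i\eps;\phi,\phi)|\ls\|\phi\|_{C^2}^2,\qquad \tfrac12\le E\le2,\quad k^{-1}\le\eps\le1 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Pi=\one_{[1,1+3/k]}(L)$ and $\mathcal M=\|\Pi\|_{2\to\infty}$, which is finite. Proposition \ref{res} and \eqref{im}, with $z=1+i/k$, give $\|\Pi\,\eta_\theta(\cdot-y)\|\le C_\theta k^{-1/2}$ for all $y\in U$.

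Let $u=\Pi u$ be a unit vector and $v=e^Lu$. Then $v=\Pi v$ and $\|v\|\ls1$, so $\|M_\theta v\|_\infty\le C_\theta k^{-1/2}$. Since $M_\theta$ is symmetric,
\[
u(x)=\int p_1(x,y)M_\theta v(y)\,dy+\int q(x,y)v(y)\,dy .
\]
By Lemma \ref{approx} we get $\mathcal M\le C_\theta k^{-1/2}+C\theta^\gamma\mathcal M$. A small fixed $\theta$ yields $\mathcal M\ls k^{-1/2}$. Scaling back to $\Omega$ multiplies this norm by $k^{d/2}$. This proves the case $p=\infty$, and the others follow by interpolation.
\end{proof}

Let $\{e_j\}$ be a real orthonormal basis of eigenfunctions on $U$, with eigenvalues $E_j$. We will later need that, for large $M$,
\begin{equation}\label{window}
\sum_j\langle t(E_j-1)\rangle^{-M}e_j(x)^2\ls t^{-1},\qquad 1\le t\ls k .
\end{equation}
Indeed, by Theorem \ref{main} the eigenvalues in any subinterval of $[\frac12,2]$ of length $1/k$ have $\sum e_j(x)^2\ls1/k$. Those outside $[\frac12,2]$ contribute $O(t^{-M})$ by \eqref{diag}.

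\section{Proof of the resolvent estimate}

In this section $z=E+i\eps$ with $\frac12\le E\le2$ and $0<\eps\le1$. We first show that $(L-z)^{-1}\phi$ mostly stays within distance $1/\eps$ of the support of $\phi$. For $\alpha\le1$ the kernel $J$ has no first moment at infinity, so this requires some control of the low frequencies.

\subsection{Low frequencies when $0<\alpha\le1$}

\begin{lemma}\label{low}
Let $0<\alpha\le1$. There is $\sigma\in(0,\frac12)$ with $2\sigma\ge1-\alpha$ such that
\[
\|w\|_{\dot H^{-\sigma}(\R^d)}\ls\|(L+k^{-\alpha})^{-\sigma/\alpha}w\|,\qquad w\in L^2(U).
\]
\end{lemma}

\begin{proof}
Both sides scale in the same way, so let $k=1$. By duality we have to show
\begin{equation}\label{embed}
\|(L+1)^{\sigma/\alpha}(\one_\Omega f)\|\ls\|f\|_{\dot H^\sigma(\R^d)}.
\end{equation}
Recall from \cite[\S1.4]{Gv} that $C_c^\infty(\Omega)$ is dense in $H^{\alpha/2}(\Omega)$. Recall also from there Hardy's inequality and the boundedness of extension by zero. Combined with Sobolev's inequality, they read
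\begin{equation}\label{hardy}
\|\one_\Omega f\|_{H^\tau(\R^d)}+\|\delta^{-\tau}f\|_{L^2(\Omega)}\ls\|f\|_{\dot H^\tau(\R^d)},\qquad0\le\tau<\tfrac12 .
\end{equation}
If $\alpha=1$, take $\sigma=\frac14$. Then \eqref{embed} follows by interpolation between $L^2$ and $\F=H^{1/2}(\Omega)$.

If $\alpha<1$, let $n$ be the integer with $n\alpha<1\le(n+1)\alpha$, and take $\sigma=n\alpha/2$. We claim that if $\alpha\le\tau<\frac12$ and $f=\one_\Omega f\in H^\tau$, then $f$ is in the domain of $L$ and
\begin{equation}\label{step}
\|Lf\|_{H^{\tau-\alpha}}\ls\|f\|_{H^\tau}.
\end{equation}
Applying this $\lfloor n/2\rfloor$ times, and then $\|f\|_\F\ls\|f\|_{H^{\alpha/2}}$ if $n$ is odd, gives \eqref{embed}.

By \eqref{kappa} and the density of $C_c^\infty(\Omega)$, the claim reduces to bounding $\one_\Omega|D|^\alpha f$ and $\kappa f$ in $H^{\tau-\alpha}$. The first function, and the $L^2$ norm of the second, are covered by \eqref{hardy}. For $\tau>\alpha$ it remains to estimate
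\[
\iint|\kappa f(x)-\kappa f(y)|^2|x-y|^{-d-2\tau+2\alpha}\,dxdy .
\]
The region $|x-y|>\frac14\max\{\delta(x),\delta(y)\}$ contributes $\ls\int|\kappa f|^2\delta^{2\alpha-2\tau}\ls\|\delta^{-\tau}f\|^2$. In the other region $\delta(x)\approx\delta(y)$, and $|\nabla\kappa|\ls\delta^{-\alpha-1}$ gives
\[
|\kappa f(x)-\kappa f(y)|\ls|x-y|^{-\alpha}|f(x)-f(y)|+|x-y|\,\delta(y)^{-\alpha-1}|f(y)| .
\]
This contributes $\ls\|f\|^2_{H^\tau}+\|\delta^{-\tau}f\|^2$, and \eqref{step} follows.
\end{proof}

\subsection{A weighted estimate}

Write $\Gamma(w)(y)=\frac12\int_U|w(y)-w(y')|^2J(y-y')\,dy'$. Given $x\in U$ and $\ell\ge1$, put
\[
\omega(y)=1\wedge\frac{|y-x|}\ell .
\]

\begin{lemma}\label{speed}
Let $\phi$ be supported in $B(x,1)$ with $|\phi|\le1$, and let $w=(L-z)^{-1}\phi$. Then
\[
\int_U\omega\,(|w|^2+\Gamma(w))\ls\Big(\frac1{\eps\ell}+\ell^{-\alpha/2}\Big)(1+\|w\|^2).
\]
\end{lemma}

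\begin{proof}
Testing the equation with $\bar w$ gives $\|w\|_\F^2\ls1+\|w\|^2$. We may therefore replace $\omega$ by $\rho=(\omega-1/\ell)_+$, which vanishes on the support of $\phi$. Testing with $\rho\bar w\in\F$ gives $\E(w,\rho\bar w)=z\int\rho|w|^2$. The real and imaginary parts of this identity are
\begin{align}
E\int\rho|w|^2&=\int\rho\,\Gamma(w)+\tfrac12\E(\rho,|w|^2),\label{re}\\
\eps\int\rho|w|^2&=\tfrac12\iint(\rho(y)-\rho(y'))J(y-y')\Im\big(w(y)\bar w(y')\big)\,dydy'.\label{cur}
\end{align}
Since $\int|\rho(y)-\rho(y')|^2J(y-y')\,dy'\ls\ell^{-\alpha}$, Cauchy--Schwarz gives $|\E(\rho,|w|^2)|\ls\ell^{-\alpha/2}\|w\|_\F^2$. So it suffices to bound the right side of \eqref{cur} by $C\ell^{-1}(1+\|w\|^2)$.

Split $J=\sum_{j\ge0}J_j$ smoothly, with $J_0$ supported in $|y|\le2$ and $J_j$ in $|y|\approx2^j$. As $|\Im(w(y)\bar w(y'))|\le|w(y)||w(y)-w(y')|$, the term $j=0$ is $O(\ell^{-1}\|w\|_\F^2)$.

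For $j\ge1$ let $T_j$ be the operator on $\R^d$ with kernel $K_j=(\rho(y)-\rho(y'))J_j(y-y')$. The mixed derivative of $\rho(y)-\rho(y')$ vanishes, so
\[
|\nabla_y^a\nabla_{y'}^bK_j|\ls\ell^{-1}2^{j(1-\alpha-d-a-b)},\qquad a,b\in\{0,1\}.
\]
By Schur's test, $T_j$, $2^j\nabla T_j$, $2^jT_j\nabla$ and $4^j\nabla T_j\nabla$ all have norm $O(\ell^{-1}2^{j(1-\alpha)})$. Therefore
\[
|\langle T_jw,w\rangle|\ls\ell^{-1}2^{j(1-\alpha)}\|\langle2^jD\rangle^{-1}w\|^2 .
\]
If $\alpha>1$ the sum over $j$ is $O(\ell^{-1}\|w\|^2)$, and we are done.

If $\alpha\le1$, we use $\sum_j2^{2j\sigma}\langle2^j\xi\rangle^{-2}\ls|\xi|^{-2\sigma}$ to bound the sum by $C\ell^{-1}\|w\|^2_{\dot H^{-\sigma}}$. Apply Lemma \ref{low} and split the spectrum of $L$ at $\frac14$. With \eqref{diag} we obtain
\begin{align*}
\|w\|^2_{\dot H^{-\sigma}}&\ls\|w\|^2+\|(L+k^{-\alpha})^{-\sigma/\alpha}\phi\|^2\\
&\ls\|w\|^2+\int_0^\infty t^{\frac{2\sigma}\alpha-1}e^{-tk^{-\alpha}}\big(1\wedge(t^{-d/\alpha}+k^{-d})\big)\,dt .
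\end{align*}
The last integral is bounded because $0<2\sigma<d$.
\end{proof}

\subsection{Approximate dilations}

We call a vector field $X$ on $\R^d$ {\sl admissible at $(x,\ell)$} if it is Lipschitz with compact support, its flow preserves $U$, and $|\nabla X-I|\ls\omega$ almost everywhere.

\begin{lemma}\label{fields}
\begin{enumerate}
\item If $\delta(x)\ge1$, there is a field admissible at $(x,\delta(x))$ with $X(x)=0$.
\item There is $c_0>0$ such that, if $\delta(x)\le c_0k$, there is a field admissible at $(x,k)$ with $X(x)=\delta(x)\nabla\delta(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B(0,1))$ be equal to $1$ on $B(0,\frac12)$, with $0\le\zeta\le1$. For (1) take $X(y)=\zeta((y-x)/\delta(x))(y-x)$.

For (2), put the nearest boundary point at the origin and $x$ at $\delta(x)\mathbf e_d$. If $c_0$ is small, then in $B(0,4c_0k)$ the domain is $\{y_d>g(y')\}$, with $g(0)=0$, $\nabla g(0)=0$ and $|\nabla^2g|\ls1/k$. Take
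\[
X(y)=\zeta\Big(\frac y{4c_0k}\Big)\Big(y+\big(y'\cdot\nabla g(y')-g(y')\big)\mathbf e_d\Big).
\]
Then $X\cdot\nabla(y_d-g)$ is a bounded multiple of $y_d-g$, so the flow preserves $U$. In $B(0,2c_0k)$ we have $|\nabla X-I|\ls|y'|/k\le|y-x|/k$. Elsewhere $|\nabla X|\ls1\approx\omega$.
\end{proof}

\begin{lemma}\label{virial}
Let $X$ be admissible at $(x,\ell)$, and let $\phi\in C_c^1(B(x,1))$ be real with $\|\phi\|_{C^1}\le1$. Put $w=(L-z)^{-1}\phi$ and $m(z)=G(z;\phi,\phi)$. Then
\[
\big|\alpha z\,m'(z)+2G(z;\phi,X(x)\cdot\nabla\phi)\big|\ls\|w\|+\Big(\frac1{\eps\ell}+\ell^{-\alpha/2}\Big)(1+\|w\|^2).
\]
\end{lemma}

\begin{proof}
Let $B(u,v)=\E(u,v)-z\int uv$, with no complex conjugation. Then $B(w,v)=\int\phi v$ for $v\in\F$, and $m'(z)=\int w^2$.

Let $\Phi_t$ be the flow of $X$. We let $t\to0^+$ with everything else fixed, so the terms $O(t^2)$ and $o(t)$ below need not be uniform. On a segment, $\omega$ is largest at an endpoint. Hence
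\begin{align*}
|\Phi_ty-\Phi_ty'|&=|y-y'|\big(1+t+O(t\omega(y)+t\omega(y'))+O(t^2)\big),\\
\det\nabla\Phi_t(y)&=1+td+O(t\omega(y))+O(t^2).
\end{align*}
The function $w_t=w\circ\Phi_t^{-1}$ lies in $\F$, and a change of variables gives
\begin{equation}\label{var1}
B(w_t,w_t)-B(w,w)=t\Big((d-\alpha)\E(w,w)-zd\int w^2\Big)+O\Big(t\int\omega(|w|^2+\Gamma(w))\Big)+O(t^2).
\end{equation}
Since $\E(w,w)=zm'+m$, the first bracket equals $-\alpha zm'+(d-\alpha)m$.

For $v\in\F$, the same change of variables shows that $B(w_t,v)$ differs from $B(w,v\circ\Phi_t)=\int\phi\,(v\circ\Phi_t)$ by at most $C_wt\|v\|_\F$. As $\phi$ is Lipschitz, the last integral is $B(w,v)+O_X(t\|v\|)$. The form $B$ is an isomorphism from $\F$ to its dual, so $\|w_t-w\|_\F^2=O(t^2)$. Consequently
\begin{equation}\label{var2}
B(w_t,w_t)-B(w,w)=2\int\phi\,(w_t-w)+O(t^2)=2t\int w\,X\cdot\nabla\phi+O(t\|w\|)+o(t).
\end{equation}
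Compare \eqref{var1} with \eqref{var2}. We conclude by Lemma \ref{speed}, using $|m|\ls\|w\|$ and $X=X(x)+O(1)$ on $B(x,1)$.
\end{proof}

\subsection{Proof of Proposition \ref{res}}

Fix $E$. Let $\mu(\eps)=1+|m(E+i\eps)|$ and $\eps_0=1/\max\{1,\delta(x)\}$. By \eqref{im} we have $\|w\|^2\le\mu/\eps$.

{\sl Step 1: $\eps_0\le\eps\le1$.} Here we only assume $\|\phi\|_{C^1}\le1$. Clearly $\mu(1)\ls1$. If $\eps_0<1$, Lemma \ref{virial} with the first field of Lemma \ref{fields} gives
\[
|m'|\ls\big(\eps^{-1/2}+\eps_0\eps^{-2}+\eps_0^{\alpha/2}\eps^{-1}\big)\mu .
\]
The bracket has a uniformly bounded integral over $[\eps_0,1]$. By Gronwall's inequality, $\mu\ls1$ on this interval. By polarization and \eqref{im}, at $z_0=E+i\eps_0$ we have
\begin{equation}\label{z0}
|G(z_0;\phi,\psi)|\ls\|\psi\|_{C^1},\qquad\|(L-z_0)^{-1}\psi\|\ls\eps_0^{-1/2}\|\psi\|_{C^1}
\end{equation}
for all real $\psi\in C_c^1(B(x,1))$.

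{\sl Step 2: $k^{-1}\le\eps\le\eps_0$.} Let $\|\phi\|_{C^2}\le1$. If $\delta(x)>c_0k$, then $\eps\approx\eps_0$ and the trivial bound $|m'|\le\|w\|^2\le\mu/\eps$ is enough. Otherwise we use the second field. The function $\psi=\eps_0X(x)\cdot\nabla\phi$ is bounded in $C^1$. By the resolvent identity and \eqref{z0},
\[
|G(z;\phi,\psi)|\le|G(z_0;\phi,\psi)|+\eps_0\|w\|\,\|(L-z_0)^{-1}\psi\|\ls(\eps_0/\eps)^{1/2}\mu .
\]
Lemma \ref{virial} now gives
\[
|m'|\ls\big((\eps\eps_0)^{-1/2}+k^{-1}\eps^{-2}+k^{-\alpha/2}\eps^{-1}\big)\mu .
\]
This bracket has a uniformly bounded integral over $[k^{-1},\eps_0]$, and Gronwall's inequality applies again. This proves Proposition \ref{res}, and with it Theorem \ref{main}. \qed

\section{Concentration near the boundary}

In this section $d\ge2$, and we prove Theorem \ref{surface}. Far from the boundary, a function with frequency $1$ in some direction has energy at least about $1$. Near the boundary the potential $-\kappa$ allows a smaller energy. Energy is conserved and tangential frequency is almost conserved, so a state with such an energy deficit cannot leave the boundary.

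Let $X$ be a Lipschitz field with $|\nabla X|\ls1/k$ and $|X|\le1$ on $U$, whose flow $\Phi_\tau$ preserves $U$. For $S>1$ define
\[
\Lambda_S(u)=\frac{c_{1,\alpha}}2\int_{1/S<|\tau|<S}\|u\circ\Phi_\tau-u\|^2\frac{d\tau}{|\tau|^{1+\alpha}} .
\]

\begin{lemma}\label{gap}
For every $S>1$ and $\eps>0$ there is $T$ such that, for large $k$ and all $u\in\F$,
\[
\Lambda_S(u)\le\E[u]+\eps\|u\|_\F^2+T\int_{\{\delta<T\}}|u|^2 .
\]
\end{lemma}

\begin{proof}
Take $r>S$ and a partition of unity $\sum\chi_j^2=1$ with $\chi_j\in C_c^\infty(B(y_j,r))$, $|\nabla\chi_j|\ls1/r$ and bounded overlap. We use the localization formula (see \cite{LY})
\[
\sum_j|\chi_ju(x)-\chi_ju(y)|^2=|u(x)-u(y)|^2+\Re(u(x)\bar u(y))\sum_j|\chi_j(x)-\chi_j(y)|^2 .
\]
It shows that $\sum\E[\chi_ju]-\E[u]$ and $\sum\Lambda_S(\chi_ju)-\Lambda_S(u)$ are $O_S(r^{-\alpha}\|u\|^2)$.

Let $v=\chi_ju$. If $B(y_j,2r)\not\subset U$, then $v$ is supported in $\{\delta<3r\}$, and we use $\Lambda_S(v)\le C_S\|v\|^2$. Otherwise, $\Phi_\tau$ differs on $B(y_j,2r)$ from the translation by $\tau X(y_j)$ by $O(Sr/k)$. Mollifying $v$ at that scale, we find
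\[
\|v\circ\Phi_\tau-v(\cdot+\tau X(y_j))\|\ls(Sr/k)^{\alpha/2}\|v\|_{H^{\alpha/2}}.
\]
By Plancherel's theorem and \eqref{kappa}, as $k\to\infty$,
\[
\Lambda_S(v)\le\big\||X(y_j)\cdot D|^{\alpha/2}v\big\|^2+o(1)\|v\|^2_{H^{\alpha/2}}\le\E[v]+Cr^{-\alpha}\|v\|^2+o(1)\|v\|_\F^2 .
\]
Sum over $j$, and choose first $r$ and then $k$ large.
\end{proof}

\subsection{General domains}

We prove Theorem \ref{surface}(1). Use the coordinates of Lemma \ref{fields}(2) at any boundary point, and take
\[
X(y)=\zeta\Big(\frac y{4c_0k}\Big)\frac{\mathbf e_1+\partial_1g(y')\,\mathbf e_d}{\sqrt{1+|\partial_1g(y')|^2}} .
\]
Fix a unit vector $f\in C_c^\infty(\{y_d>0\})$ and let $u_0=e^{iy_1}R^{-d/2}f(y/R)$. For fixed $R$ and large $k$, this function is supported in $U$ and $\kappa\gs R^{-\alpha}$ on its support. Since $|\xi|^\alpha-|\xi_1|^\alpha\ls|\xi-\mathbf e_1|^2$,
\[
\E[u_0]-\||D_1|^{\alpha/2}u_0\|^2\le CR^{-2}-cR^{-\alpha}.
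\]
As $\alpha<2$, we can fix $R$ so that the right side is negative, say $-4c_1$. Now $X\to\mathbf e_1$ locally uniformly as $k\to\infty$. Hence we can fix $S$ so that, for all large $k$,
\[
\E[u_0]-\Lambda_S(u_0)\le-3c_1,\qquad\|Lu_0\|\ls1 .
\]

Let $u=u(t)=e^{itL}u_0$ and $|\tau|\le S$. The map $\Phi_\tau$ distorts distances and volumes by factors $1+O(1/k)$. Therefore
\begin{align*}
\frac1i\frac d{dt}\int(u\circ\Phi_\tau)\bar u
&=\int((Lu)\circ\Phi_\tau)\,\bar u-\E(u\circ\Phi_\tau,\bar u)\\
&=\E(u,\bar u\circ\Phi_{-\tau})-\E(u\circ\Phi_\tau,\bar u)+O(1/k)=O(1/k).
\end{align*}
So $\Lambda_S(u(t))=\Lambda_S(u_0)+O((1+|t|)/k)$, while $\E[u(t)]$ is constant. By Lemma \ref{gap} there are $t_0,T>0$ such that, with $\chi=\one_{\{\delta<T\}}$,
\[
\|\chi u(t)\|^2\ge c_1/T,\qquad|t|\le t_0k .
\]

Take a Schwartz function $\varphi$ with $\varphi(0)\ne0$ and $\hat\varphi$ supported in $[-1,1]$. Let $v_E=\hat\varphi(k(E-L))u_0$. By Plancherel's theorem,
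\[
k\int\|\chi v_E\|^2dE=2\pi\int|\varphi(t)|^2\|\chi u(kt)\|^2dt\gs1,\qquad k\int\|v_E\|^2dE\ls1 .
\]
The spectral mass of $u_0$ outside $[\eps,1/\eps]$ is $O(\eps^{d/\alpha}+\eps^2)$ for large $k$, by Lemma \ref{heat} and $\|Lu_0\|\ls1$. So the first integral stays bounded below when $E$ is restricted to a suitable fixed compact subset of $(0,\infty)$. Hence $\|\chi v_E\|\gs\|v_E\|>0$ for some $E\approx1$.

After scaling back to $\Omega$, the function $v_E$ is an orthogonal sum of boundedly many functions in the ranges of projections $\Pi_\lambda$ with $\lambda\approx k^\alpha$. One of them has a fixed fraction of its mass in the layer. The $L^p$ bound follows from H\"older's inequality. \qed

\subsection{The ball}

We prove Theorem \ref{surface}(2). Let $k$ be an integer and $U=B(0,k)$. Let $Y$ be the normalized spherical harmonic proportional to $(y_1+iy_2)^k$. Since $L$ commutes with $O(d)$, Schur's lemma shows that the functions $f(|y|)Y(y/|y|)$ form a reducing subspace. Let $e$ be a normalized ground state in this subspace, with eigenvalue $E$.

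Take a unit vector $u_0$ in the subspace, with $f$ a bump function adapted to $R\le k-|y|\le2R$. Then $\|\nabla u_0\|^2\le1+CR^{-2}+o(1)$ as $k\to\infty$. By Jensen's inequality and \eqref{kappa},
\[
E\le\|\nabla u_0\|^\alpha-\int\kappa|u_0|^2\le1+CR^{-2}-cR^{-\alpha}+o(1).
\]
Fixing $R$ large, we get $E\le1-c_2$ with $c_2>0$.

For $X=k^{-1}(-y_2,y_1,0,\dots,0)$ we have $e\circ\Phi_\tau=\exp(i\tau)e$. Thus $\Lambda_S(e)$ does not depend on $k$, and it tends to $1$ as $S\to\infty$. By Lemma \ref{gap}, a fixed fraction of the mass of $e$ lies in $\{\delta<T\}$.

On the unit ball, the normalized radial factor of $e$ therefore has $L^p$ norm $\gs k^{\frac12-\frac1p}$. Also $\|Y\|_p\approx k^{\frac{d-2}2(\frac12-\frac1p)}$. The eigenvalue is $\lambda=Ek^\alpha\le k^\alpha$, and it tends to infinity because these eigenfunctions are mutually orthogonal. \qed

\section{Interior estimates}

In this section $U$ is any translate of a dilate of $\Omega$ which contains $B(0,1)$, and $0<h\le1$. We use the semiclassical calculus of \cite{Zw}. Operator errors $O(h^\infty)$ are measured in the Hilbert--Schmidt norm $\|\cdot\|_{HS}$, and are uniform in $U$.

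All derivatives of $\kappa$ are uniformly bounded on $B(0,\frac34)$. Let $V$ be $\kappa$ times a fixed cut-off supported there and equal to $1$ on $B(0,\frac23)$. Let $a$ be smooth, radial and nondecreasing in $|\xi|$, equal to $|\xi|^\alpha$ for $\frac18\le|\xi|\le8$, and constant for $|\xi|\ge9$. On $\R^d$ we put
\[
H=a(hD)-h^\alpha V,\qquad A=\psi(x)\chi(hD).
\]
Here $\psi$ and $\chi$ are real, range over bounded sets of smooth functions, and are supported in $|x|\le\frac14$ and $\frac14\le|\xi|\le4$ respectively.

\begin{lemma}\label{inter}
We have $h^\alpha LA=HA+O(h^\infty)$. Moreover, there is $\tau_0>0$ such that
\[
e^{i\tau h^{\alpha-1}L}A=e^{i\tau H/h}A+O(|\tau|^{1/2}h^\infty),\qquad|\tau|\le\tau_0 .
\]
\end{lemma}

\begin{proof}
Let $A_1=\psi_1\chi_1(hD)$, where $\psi_1\in C_c^\infty(B(0,\frac12))$ equals $1$ for $|x|\le\frac13$, and $\chi_1\in C_c^\infty(\{\frac18<|\xi|<8\})$ equals $1$ for $\frac16\le|\xi|\le6$. The range of $A_1$ lies in $C_c^\infty(U)$, so by \eqref{kappa}
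\[
h^\alpha LA_1-HA_1=\one_U\big(|hD|^\alpha-a(hD)\big)A_1-\one_{U^c}\,a(hD)A_1 .
\]
Both terms are $O(h^\infty)$, by disjointness of the supports in $\xi$ and in $x$ respectively. The same holds with $A$ in place of $A_1$.

Let $W=e^{i\tau H/h}A$. The Hamiltonian flow of $H$ has bounded speed. So for small $\tau_0$, Egorov's theorem shows that $(1-A_1)W$ and $(1-A_1)HW$ are $O(h^\infty)$. Then
\[
\partial_\tau A_1W=ih^{\alpha-1}LA_1W+O(h^\infty),
\]
and Duhamel's formula gives the claim with error $O(h^\infty)$. The difference of the two sides is also trivially $O(|\tau|h^{-C})$. Take the geometric mean of the two bounds.
\end{proof}

Fix real smooth functions with $\chi_0^2+\chi^2+\chi_\infty^2=1$, where $\chi$ is as above, $\chi_0$ is supported in $|\xi|\le\frac12$, and $\chi_\infty$ in $|\xi|\ge2$. Let $E_-=(2/3)^\alpha$ and $E_+=(3/2)^\alpha$.

\begin{lemma}\label{ell}
For every $M$,
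\[
\|\one_{[E_-,\infty)}(h^\alpha L)\psi\chi_0(hD)\langle D\rangle^M\|_{HS}+\|\one_{[0,E_+]}(h^\alpha L)\psi\chi_\infty(hD)\langle D\rangle^M\|_{HS}\le C_M .
\]
\end{lemma}

\begin{proof}
Split the two multipliers dyadically. The part with $|\xi|\ls1$ is harmless. Consider a piece $\tilde A=\psi\tilde\chi(\tilde hD)$, with $\tilde\chi$ supported in $b_1\le|\xi|\le b_2$, where $\frac14\le b_1\le b_2\le4$. Let $\tilde H$ be the operator $H$ with parameter $\tilde h$. Choose a smooth $f$ equal to $1$ near $[b_1^\alpha,b_2^\alpha]$ and supported in $((\frac34b_1)^\alpha,(\frac43b_2)^\alpha)$. Fourier inversion, Lemma \ref{inter} and the semiclassical functional calculus give
\[
f(\tilde h^\alpha L)\tilde A=f(\tilde H)\tilde A+O(\tilde h^\infty)=\tilde A+O(\tilde h^\infty).
\]
The corresponding projection in the statement annihilates the left side. So the piece contributes $O(\tilde h^\infty)$, which is summable over dyadic $\tilde h\le1$.
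\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
By Theorem \ref{main} and interpolation, we only need $p=p_c=\frac{2d+2}{d-1}$. After covering $K$ by finitely many balls and rescaling, we have a unit vector $u$ with spectrum in $|h^\alpha L-1|\ls h$, where $h\approx\lambda^{-1/\alpha}$. We must show $\|\psi u\|_{p_c}\ls h^{-1/p_c}$.

By the adjoint of Lemma \ref{ell}, the function $(1-\chi^2(hD))\psi u$ is bounded in every Sobolev space. Let $v=\chi^2(hD)\psi u$. The first part of Lemma \ref{inter} and the symbol calculus give $h^\alpha L\psi\chi^2(hD)=\psi\chi^2(hD)H+O(h)$ in operator norm. Taking adjoints, we get $\|(H-1)v\|\ls h$.

We now use \cite[Theorem 3]{KTZ}. Suppose that $v$ is localized in a compact part of phase space and $\|v\|+h^{-1}\|Pv\|\ls1$. Suppose also that the symbol of $P$ is real, and that for each $x$ it vanishes simply on a hypersurface in $\xi$ with definite second fundamental form. Then $\|v\|_{p_c}\ls h^{-1/p_c}$. The constant is uniform when these hypotheses hold uniformly; see also \cite{KT}. For $P=H-1$ the hypersurfaces are spheres of radius close to $1$, and the proof is complete.
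\end{proof}

\section{The Weyl law}

We return to $U=k\Omega$, with $d\ge2$, so that $N(\lambda)=\tr\one_{[0,1]}(L)$. Fix an even real Schwartz function $\varphi$ such that $\hat\varphi$ is supported in $(-\tau_0,\tau_0)$ and equals $1$ near $0$. Put
\begin{equation}\label{F}
F(s)=\int_s^\infty\varphi=\frac12-\frac1{2\pi}\int\hat\varphi(\tau)\frac{\sin\tau s}\tau\,d\tau,\qquad F_t=F(t(L-1)).
\end{equation}
The function $F-\one_{(-\infty,0]}$ is odd away from $0$ and rapidly decreasing.

Take a Whitney partition of unity $\sum\psi_i^2=1$ on $U$, with bounded overlap. Here $\psi_i$ is a bump function adapted to $B(x_i,r_i/4)$, and $r_i$ is the power of $2$ with $\delta(x_i)/2<r_i\le\delta(x_i)$. For dyadic $t\ge1$ let $\zeta_t=\sum_{r_i\le t}\psi_i^2$. Then $|\nabla\zeta_t|\ls1/t$ in $U$. Moreover $\zeta_t$ is supported in the layer $\{\delta\le3t\}$, which is covered by $O(tk^{d-1})$ unit cubes.

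\subsection{The interior terms}

\begin{lemma}\label{traceint}
Let $\psi=\psi_i$ and $r=r_i\ge1$. Then
\[
\tr\psi F_r\psi=C_d\int\psi^2(1+\kappa)^{d/\alpha}\,dx+O(r^{d-1-\gamma}).
\]
\end{lemma}

\begin{proof}
For bounded $r$ this follows from \eqref{diag}. Otherwise rescale $B(x_i,r)$ to the unit ball and put $h=1/r$. Then $F_r$ becomes $F((h^\alpha L-1)/h)$. Insert $\chi_0^2+\chi^2+\chi_\infty^2=1$ in the trace. By Lemma \ref{ell}, \eqref{diag} and the decay of $F-\one_{(-\infty,0]}$, the term with $\chi_\infty$ is $O(1)$. For the same reasons, the term with $\chi_0$ is
\[
\|\psi\chi_0(hD)\|_{HS}^2+O(1)=(2\pi h)^{-d}\iint\psi^2\chi_0^2\,dxd\xi+O(1).
\]
By \eqref{F} and Lemma \ref{inter}, the remaining term is $\tr A^*F((H-1)/h)A+O(h^\infty)$.

Let $H_0(x,\xi)=a(\xi)-h^\alpha V(x)$. For $|s|\le\tau_0/h$ we compare
\[
T(s)=\tr(e^{isH}AA^*)\qquad\text{with}\qquad T_0(s)=(2\pi h)^{-d}\iint\psi^2\chi^2e^{isH_0}\,dxd\xi .
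\]
The short time parametrix \cite[Chapter 10]{Zw} writes $T(s)$, up to $O(h^\infty)$, as an oscillatory integral with phase $s(H_0+O(hs))$. Since $\nabla_\xi H_0\ne0$ on the support of $\chi$, both $T$ and $T_0$ are $O(h^{-d}\langle s\rangle^{-\infty})$, provided $\tau_0$ was chosen small.

For small $s$, write $\chi=\chi(hD)$ and
\[
AA^*=\tfrac12(\psi^2\chi^2+\chi^2\psi^2)-\tfrac12[\psi,[\psi,\chi^2]].
\]
The double commutator has trace zero and trace norm $O(h^{2-d})$, so it contributes $O(h^{2-d}|s|)$ to $T(s)$. The other two operators have trace norm $O(h^{-d})$. Next, $e^{isH}$ differs from the product of $e^{isa(hD)}$ and $e^{-ish^\alpha V}$, in either order, by at most $s^2\|[a(hD),h^\alpha V]\|\ls s^2h^{1+\alpha}$. For a suitable order, cyclicity turns each of the two traces into the trace of a function of $x$ times a function of $hD$, which is exactly $T_0(s)$. Altogether
\[
|T(s)-T_0(s)|\ls h^{-d}\min\{h^2|s|+h^{1+\alpha}s^2,\ \langle s\rangle^{-M}\}
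\]
for every $M$. Integrating against $ds/|s|$ and using \eqref{F}, we get
\[
\tr A^*F\Big(\frac{H-1}h\Big)A=(2\pi h)^{-d}\iint\psi^2\chi^2F\Big(\frac{H_0-1}h\Big)dxd\xi+O(h^{1-d+\gamma}).
\]
By oddness, replacing $F$ with $\one_{(-\infty,0]}$ on the right costs $O(h^{2-d})$. Adding the term with $\chi_0$ and scaling back gives the lemma.
\end{proof}

\subsection{The boundary layers}

By \eqref{window}, each trace in the next lemma is $O(k^{d-1})$. Summing this bound over dyadic $t$ would lose a logarithm. The gain comes from Lemma \ref{virial}.

\begin{lemma}\label{layer}
For dyadic $1\le t\ls k$,
\[
|\tr\zeta_t(F_{2t}-F_t)|\ls k^{d-1}\big(t^{-\gamma}+(t/k)^\gamma\big).
\]
\end{lemma}

\begin{proof}
By the preceding remark we may assume that $t$ is large and $t/k$ is small. Let $f(s)=F(2s)-F(s)$ and $f_j=f(t(E_j-1))$. The trace equals $\sum_jf_j\int\zeta_te_j^2$.

We first replace $e_j$ by $M_\theta e_j$. The terms with $E_j>2$ contribute $O(k^{d-1}/t)$ to either sum, by \eqref{diag}. For the others we use
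\[
(e_j-M_\theta e_j)(x)=\exp(E_j)\int q(y,x)e_j(y)\,dy .
\]
Cauchy--Schwarz, Minkowski's inequality and \eqref{window} give
\[
\sum_{E_j\le2}|f_j|\,\big|e_j(x)^2-(M_\theta e_j)(x)^2\big|\ls t^{-1}\int|q(y,x)|\,dy .
\]
By Lemma \ref{approx}, the replacement therefore costs $O(k^{d-1}(\theta^\gamma+t^{-1}))$.

Let $\phi_x=\eta_\theta(\cdot-x)$, $m_x(z)=G(z;\phi_x,\phi_x)$ and $Z(z)=\int_U\zeta_t(x)m_x(z)\,dx$. Take $\Im z=1/t$ and $\frac12\le\Re z\le2$. By Proposition \ref{res},
\[
|m_x(z)|\ls\theta^{-C},\qquad\|(L-z)^{-1}\phi_x\|^2\ls\theta^{-C}t .
\]
Note that $\nabla_xm_x=-2G(z;\phi_x,\nabla\phi_x)$. So Lemma \ref{virial}, with the second field of Lemma \ref{fields}, says that
\[
\alpha z\,m_x'(z)=\delta\nabla\delta\cdot\nabla_xm_x(z)+O(\theta^{-C}t\nu),\qquad\nu=t^{-1/2}+t/k+k^{-\alpha/2}.
\]
The field $\zeta_t\delta\nabla\delta$ is Lipschitz, vanishes on $\partial U$ and has divergence $O(1)$. Multiplying by $\zeta_t$ and integrating by parts in $x$, we obtain
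\begin{equation}\label{Z}
|Z'(z)|\ls\theta^{-C}t^2k^{d-1}\nu .
\end{equation}

The function $f$ is real, and $\hat f\in C_c^\infty(\R\setminus\{0\})$. Since $(s-i)^{-2}=-\int_0^\infty\tau e^{-\tau}e^{-i\tau s}d\tau$, there is a Schwartz function $b$ with $f(s)=\Re\int b(s')(s-s'-i)^{-2}ds'$. Hence
\[
\sum_jf_j\int\zeta_t(M_\theta e_j)^2=t^{-2}\Re\int b(s)\,Z'\Big(1+\frac{s+i}t\Big)ds=O(\theta^{-C}k^{d-1}\nu).
\]
Here we used \eqref{Z} for $|s|\le t/2$. For the other $s$ we used the decay of $b$ and the trivial bound $|Z'|\ls\theta^{-C}t^3k^{d-1}$. It remains to take for $\theta$ a small power of $\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{weyl} and Corollary \ref{cor}}

Let $R=\max r_i\approx k$. By \eqref{window}, $N(\lambda)=\tr F_R+O(k^{d-1})$. Summing over dyadic $t$, we have the identity
\[
\tr F_R=\tr\zeta_1F_1+\sum_{r_i>1}\tr\psi_iF_{r_i}\psi_i+\sum_{1\le t<R}\tr\zeta_t(F_{2t}-F_t).
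\]
The first term is $O(k^{d-1})$ by \eqref{diag}, and so is the last sum by Lemma \ref{layer}. There are $O((k/t)^{d-1})$ indices with $r_i=t$, so the errors in Lemma \ref{traceint} also add up to $O(k^{d-1})$. Thus
\[
N(\lambda)=C_d\int_U(1-\zeta_1)(1+\kappa)^{d/\alpha}+O(k^{d-1})=C_d\int_{\{\delta>1\}}(1+\kappa)^{d/\alpha}+O(k^{d-1}).
\]
Scaling back to $\Omega$ gives Theorem \ref{weyl}.

For the corollary we work on $\Omega$. We have $\kappa/\lambda\approx(k\delta)^{-\alpha}\ls1$ on $\{\delta>1/k\}$, and we expand $(1+\kappa/\lambda)^{d/\alpha}$ by Taylor's formula. A remainder of order $j>1/\alpha$ contributes $O(k^{d-1})$. In the terms with $j<1/\alpha$, extending the integral to all of $\Omega$ costs $O(k^{d-1})$.

Finally suppose that $j=1/\alpha$ is an integer. Comparing $\Omega$ with its tangent half-space at the nearest boundary point gives
\[
\Big|\kappa-\frac{c_{1,\alpha}}\alpha\delta^{-\alpha}\Big|\ls1+\int_{|y'|<1}\frac{|y'|^2\,dy'}{(|y'|+\delta)^{d+\alpha}}\ls\delta^{-\alpha/2}.
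\]
Therefore $\int_{\{\delta>1/k\}}\kappa^{1/\alpha}=(c_{1,\alpha}/\alpha)^{1/\alpha}|\partial\Omega|\log k+O(1)$, which produces the logarithmic term. \qed

\end{document}
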